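\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Kf}{\mathsf{K}}
\newcommand{\Ef}{\mathsf{E}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\Sol}{\mathsf{sol}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\Mod}{\mathrm{Mod}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{proposition}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}

\begin{document}

\title[Knapsack semilinearity from projections and splittings]
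{Knapsack semilinearity of graph products, mapping class groups
and graphs of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is knapsack-semilinear if the solutions in natural numbers of every
equation $g_1^{x_1}\cdots g_m^{x_m}=g$ form an effectively semilinear set.
Figelius, Lohrey and Zetzsche proved that this property passes to graph
products and to splittings over finite subgroups. We extend both results.
First, we prove a transfer theorem for groups with a suitable system of
projections. It applies to graph products, with improved bounds on the
magnitude of solution sets, and also to mapping class groups. For graph groups
and mapping class groups, an equation of length $n$ with $m$ powers has a
solution set of magnitude at most $(cn/m)^m$, and this is optimal up to the
constant $c$. It follows that knapsack is decidable for braid groups, which
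answers a question of Lohrey; from four strands on it is $\NP$-complete.
Second, we give a necessary and sufficient condition for a graph of groups with
virtually polycyclic edge groups to be knapsack-semilinear.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{knapsack problem} for a finitely generated group $G$ was introduced
by Myasnikov, Nikolaev and Ushakov \cite{MNU}. Given $g_1,\ldots,g_m,g\in G$,
one has to decide whether $g_1^{x_1}\cdots g_m^{x_m}=g$ is solvable in natural
numbers. For many groups one can do more and compute the entire solution set,
which turns out to be semilinear. These groups are called
\emph{knapsack-semilinear}. The size of a solution set is measured by its
\emph{magnitude}, the largest number needed to write it as a semilinear set. We
write $\Kf_G(n,m)$ for the largest magnitude that arises from equations of
length at most $n$ with at most $m$ powers, and $\Ef_G(n,m)$ for the same
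quantity when variables may be repeated.

The following results are the closest to ours.
\begin{itemize}
\item Graph groups (right-angled Artin groups) are knapsack-semilinear. If the
graph has an induced path $\mathsf{P4}$ or cycle $\mathsf{C4}$ on four
vertices, then knapsack is $\NP$-complete. Otherwise $\Kf_G$ is polynomially
bounded \cite{LZ}.
\item Hyperbolic groups are knapsack-semilinear \cite{Loh}, and wreath products
preserve the property \cite{GKLZ}. Decidability of knapsack for braid groups is
listed as an open problem in \cite{Loh}.
\item Figelius, Lohrey and Zetzsche \cite{FLZ} proved closure under graph
products, finite extensions, and amalgams and HNN-extensions over finite
subgroups. Suppose that the graph of a graph product $G$ has vertex set $V$ and
clique number $\alpha$, and that $\Kf$ bounds the functions $\Kf_{G_v}$ of the
vertex groups. Their Theorem~5.22 bounds $\Ef_G(n,m)$ by the maximum of
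\[
\Oh\big((\alpha m)^{\alpha m/2+3}\,\Kf(6\alpha mn,\alpha m)^{\alpha m+3}\big)
\quad\text{and}\quad
(\alpha m)^{\Oh(\alpha^2m)}\,n^{\Oh(\alpha^2|V|m)} .
\]
\item Figelius and Lohrey \cite{FL} treated certain HNN-extensions over
infinite subgroups, in which the stable letter centralizes the associated
subgroup.
\item For a group acting acylindrically on a hyperbolic space, Bier and
Bogopolski \cite{BB1,BB2} reduced an arbitrary equation to equations over
virtually cyclic subgroups and equations in powers of elliptic elements. They
deduced that semilinearity of solution sets passes from peripheral subgroups to
a relatively hyperbolic group. For a mapping class group acting on its curve
graph, this reduction leaves all equations in powers of reducible classes.
\end{itemize}

We prove two general theorems. One extends the result of \cite{FLZ} on graph
products, and the other extends its results on amalgams and HNN-extensions.

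In Part~1 we show that knapsack semilinearity passes from subgroups
$H_1,\ldots,H_r$ to $G$ whenever $G$ has a decidable word problem and a
\emph{projection system} relative to these subgroups
(Theorem~\ref{thm-transfer}). A graph product has such a system relative to its
vertex groups, and we obtain
\[
\Ef_G(n,m)\le n\kappa^2\big(c\,\kappa^{\alpha-1}(\kappa+n/m)\big)^m,
\qquad \kappa=\sqrt m\;\Kf(3n,m)
\]
for a constant $c$ (Theorem~\ref{thm-gp}). Thus the vertex groups receive
equations of linear length, and the exponent no longer involves $|V|$. For
graph groups we get $\Ef_G(n,m)\le(cn/m)^m$. This is optimal up to $c$, already
for $\Kf_G$, for every graph with an induced $\mathsf{P4}$ or $\mathsf{C4}$. In
terms of $n$ alone the magnitude is then $2^{\Theta(n)}$, whereas \cite{FLZ}
gives $2^{\Oh(n\log n)}$.

In Part~2 we construct projection systems for mapping class groups. Hence these
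groups are knapsack-semilinear, with the same optimal bound $(cn/m)^m$. Their
knapsack problem is $\NP$-complete, apart from a few small surfaces, and so is
that of the braid groups on at least four strands (Theorem~\ref{thm-mcg}).

In Part~3 we replace finite edge groups by virtually polycyclic ones. Some
hypothesis is needed, since $\mathsf{BS}(1,2)$ is not knapsack-semilinear. We
show that there is only one obstruction beyond the vertex groups: an element
that commensurates a subgroup $\Z^k$ and acts on it by a matrix of infinite
order (Theorem~\ref{thm-gog}). As an application we determine which closed
orientable $3$-manifolds have a knapsack-semilinear fundamental group.

Several ideas come from earlier work. Our axioms are modelled on subsurface
projections \cite{MM2,Beh} and their abstract versions \cite{BBF,BHS}. That
large powers of mapping classes behave like generators of a graph group was
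shown in \cite{Kob,CLM}. Bier and Bogopolski \cite{BB2} organize cancellation
by non-crossing partitions. We allow commuting blocks to cross, and the main
point of Part~1 is to control the constants that then arise.

\section{Semilinear sets, exponent equations and trees}

\subsection{Semilinear sets}
A set $b+P\cdot\N^j\subseteq\N^k$ with $b\in\N^k$ and $P\in\N^{k\times j}$ is
\emph{linear}, with \emph{offset} $b$ and the columns of $P$ as \emph{periods}.
A finite union of linear sets is \emph{semilinear}. Its \emph{magnitude} is the
least $K$ for which it has a representation with all entries of offsets and
periods at most $K$. Semilinear sets are, effectively, the sets definable in
Presburger arithmetic \cite{GS}. We use the same notions for subsets of $\Z^k$.

\begin{lemma}[{\cite{ES}, see \cite[Lemma~3.1]{FLZ}}]\label{lem-ES}
A semilinear subset of $\N^k$ of magnitude at most $K\ge1$ has a representation
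with entries at most $K$ in which every linear set has at most $2k\log(4kK)$
periods.
\end{lemma}

The next lemma is a standard fact from integer programming.

\begin{lemma}\label{lem-ILP}
Let $Mw=b$ be a system of integer linear equations in $D$ unknowns, and let
$\Delta\ge1$ bound the absolute values of all minors of $(M\mid b)$. Then the
set of solutions in $\N^D$ has magnitude at most $(D+1)\Delta$.
\end{lemma}

\begin{proof}
By Cramer's rule, the cone $\{(w,t)\in\R_{\ge0}^{D+1}\mid Mw=tb\}$ is spanned
by integer vectors with entries at most $\Delta$. An integer point of the cone
is a non-negative combination of at most $D+1$ of them. Splitting off the
integer parts of the coefficients writes it as a sum of integer points of the
cone with entries at most $(D+1)\Delta$. Take the small points with $t=1$ as
offsets and those with $t=0$ as periods.
\end{proof}

\subsection{Knapsack and exponent equations}
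We follow the terminology of \cite{FLZ}. Fix a finite symmetric generating set
of $G$, and write $|g|$ for word length. An \emph{exponent expression} has the
form $e=u_1^{x_1}v_1\cdots u_m^{x_m}v_m$, where the $u_i,v_i$ are words and the
$x_i$ are variables. Its \emph{degree} is $m$, and its \emph{length} is the
total length of the words. It is a \emph{knapsack expression} if the variables
are distinct. The set of valuations in $\N$ under which $e$ evaluates to $1$ is
$\Sol_G(e)$.

The group is \emph{knapsack-semilinear} if a semilinear representation of
$\Sol_G(e)$ exists and can be computed for every knapsack expression $e$. For
$1\le m\le n$, the number $\Kf_G(n,m)$ (resp.\ $\Ef_G(n,m)$) is the maximal
magnitude of $\Sol_G(e)$ over all knapsack (resp.\ exponent) expressions of
length at most $n$ and degree at most $m$. By the closure properties of
Presburger arithmetic, solution sets remain effectively semilinear if we allow
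systems of equations, variables ranging over $\Z$, and linear forms as
exponents.

Constants in $\Oh$-notation depend on the group and on the fixed structure on
it, but never on the equation.

\subsection{Trees}
Groups act on simplicial trees without inversions; see \cite{Ser}. An element
$u$ is \emph{elliptic} if it fixes a vertex. Otherwise it is \emph{hyperbolic}
and translates a line $A_u$, its \emph{axis}, by $\tau(u)\ge1$. Every
$u$-invariant subtree then contains $A_u$. A subgroup that fixes a vertex fixes
a vertex in each of its invariant subtrees.

\begin{lemma}\label{lem-overlap}
Let $u,u'\in G$ be hyperbolic. Suppose that every element of $G$ that fixes a
segment of length $k$ in $A_u$ pointwise fixes $A_u$ pointwise. If
$A_u\cap A_{u'}$ has length at least $k+\tau(u)+\tau(u')$, then $A_u=A_{u'}$.
\end{lemma}

\begin{proof}
Choose a common segment of this length. We may assume that $u$ and $u'$
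translate along it in the same direction. Then $u^{-1}u'^{-1}uu'$ fixes its
first $k$ edges, and hence fixes $A_u$. So the axis $u'^{-1}A_u$ of
$u'^{-1}uu'$ equals $A_u$. Thus $A_u$ is $u'$-invariant.
\end{proof}

\section{Part 1: Exponent equations in groups with projections}

\subsection{Projection systems}
Let $H_1,\ldots,H_r$ ($r\ge0$) be pairwise non-conjugate finitely generated
subgroups of $G$. Let $\ZZ$ be a set of infinite cyclic subgroups that is
closed under conjugation and contains no $H_j$. The $H_j$ and the members of
$\ZZ$ are the \emph{base groups}, and their conjugates are the \emph{pieces}.

Each base group $B$ has its own word length $|\cdot|_B$, where $|z^a|_B=|a|$
for $B=\langle z\rangle\in\ZZ$. The \emph{size} $\|B\|$ is $|z|$ in this case,
and it is $1$ for $B=H_j$. An element $x\in G$ is an \emph{$\ell$-anchor} of
the piece $P$ if $x^{-1}Px$ is a base group of size at most $\ell$. Every
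element of $Px$ is then an $\ell$-anchor of $P$ as well.

\begin{defi}\label{def-system}
A \emph{projection system} for $G$ relative to $H_1,\ldots,H_r$ consists of a
set $\ZZ$ as above together with the following data.
\begin{itemize}
\item A symmetric irreflexive relation $\perp$ (\emph{orthogonality}) on
pieces, such that orthogonal pieces commute elementwise. Distinct pieces that
are not orthogonal are \emph{transverse}.
\item For each piece $P$, a symmetric function $d_P\colon G\times G\to\R_{\ge0}$
that satisfies the triangle inequality, such that
$d_{gPg^{-1}}(gx,gy)=d_P(x,y)$ for all $g,x,y\in G$.
\end{itemize}
We require that there are integers $N,\alpha,C\ge1$ with the following
properties.
\begin{enumerate}
\item[(A1)] For every $g\in G$, the power $g^N$ is a product of at most
$\alpha$ factors $c_ib_ic_i^{-1}$. Here $b_i$ lies in a base group $B_i$, the
pieces $c_iB_ic_i^{-1}$ are pairwise orthogonal, and
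$|c_i|,\ \|B_i\|,\ |b_i|_{B_i}\le C|g|$.
\item[(A2)] $d_P(x,y)\le C(|x^{-1}y|+1)$ for all $P,x,y$.
\item[(A3)] If $b\in B\in\ZZ$, then $|b|_B\le C(d_B(1,b)+1)$. If $B=H_j$, then
there is a retraction $\rho$ from the normalizer $N_G(B)$ onto $B$ with
$|\rho(g)|_B\le C(d_B(1,g)+1)$.
\item[(A4)] Let $P$ have an $\ell$-anchor, let $Q\perp P$, and let $x$ be an
$\ell$-anchor of $Q$. Then $d_P(x,hx)\le C\ell$ for all $h\in Q$.
\item[(A5)] Let $P$ have an $\ell$-anchor, and let $Q,Q'$ be transverse to $P$,
with $Q=Q'$ or $Q\perp Q'$. Then $d_P(x,x')\le C\ell$ for all $\ell$-anchors
$x$ of $Q$ and $x'$ of $Q'$.
\end{enumerate}
\end{defi}

One should think of $d_P(x,y)$ as the distance between the projections of $x$
and $y$ to $P$. None of these data is assumed to be computable.

\subsection{Admissible partitions}
Fix arbitrary subgroups $B_1,\ldots,B_k\le G$ and elements
$w_1,\ldots,w_k\in G$, and consider the equation
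\begin{equation}\label{eq-polygon}
s_1w_1s_2w_2\cdots s_kw_k=1,\qquad s_i\in B_i .
\end{equation}
For a solution $s=(s_1,\ldots,s_k)$ put
\[
p_i=s_1w_1\cdots s_{i-1}w_{i-1},\qquad p_i^+=p_is_i,\qquad P_i=p_iB_ip_i^{-1}.
\]
Place the indices $1,\ldots,k$ on a circle. Two disjoint sets $J,J'$ of indices
\emph{cross} if there are four indices that lie alternately in $J$ and $J'$.
Equivalently, $J'$ meets at least two of the arcs into which $J$ cuts the
circle.

A partition $\Pi$ of the indices is \emph{admissible} for $s$ if
\begin{itemize}
\item for each block $J$, all $P_i$ with $i\in J$ are the same group $P_J$, and
\item $P_J$ and $P_{J'}$ commute elementwise whenever the blocks $J,J'$ cross.
\end{itemize}
Let $S_J(s)$ be the set of all $(t_i)_{i\in J}\in\prod_{i\in J}B_i$ such that
replacing $s_i$ by $t_i$ for all $i\in J$ gives another solution. The first
lemma says that the blocks can be changed independently.

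\begin{lemma}\label{lem-exchange}
Let $\Pi$ be admissible for the solution $s$. Then every
$t\in\prod_{J\in\Pi}S_J(s)$ is a solution, $\Pi$ is admissible for $t$, and
$S_J(t)=S_J(s)$ for all $J\in\Pi$.
\end{lemma}

\begin{proof}
By induction we may assume that $t$ differs from $s$ on a single block $J$.
Define $\iota_i\colon B_i\to G$ by $\iota_i(b)=p_ibp_i^{-1}$, and let
\[
q_i=\prod_{j\in J,\ j<i}\iota_j(t_js_j^{-1})\in P_J ,
\]
with the factors in increasing order. Then
$t_1w_1\cdots t_{i-1}w_{i-1}=q_ip_i$. In particular,
\begin{equation}\label{eq-SJ}
S_J(s)=\Big\{(t_j)_{j\in J}\ \Big|\ \prod_{j\in J}\iota_j(t_js_j^{-1})=1\Big\}.
\end{equation}
So $q_{k+1}=1=q_1$, and $q_i$ is constant on each arc cut out by $J$, including
the one that wraps around the circle.

Passing from $s$ to $t$ composes $\iota_i$ with conjugation by $q_i$. This does
not change $P_J$, and $S_J(t)=S_J(s)$ by definition. If a block $J'$ crosses
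$J$, then $P_J$ commutes with $P_{J'}$, so the maps $\iota_i$ ($i\in J'$) do
not change. Any other block $J'\ne J$ lies in one arc, so its maps are all
conjugated by the same element. In both cases the groups $P_i$ ($i\in J'$)
still coincide, and $S_{J'}(t)=S_{J'}(s)$ by \eqref{eq-SJ}.

Finally, let $J'$ and $J''$ be crossing blocks. We claim that a single
$q\in P_J$ conjugates both old groups to the new ones, so that they still
commute. For a block that equals or crosses $J$, every $q\in P_J$ works. If
neither block is of this kind, then they lie in the same arc, because they
cross each other.
\end{proof}

From now on $G$ has a projection system and the $B_i$ are base groups of size
at most $\ell$. Put $W=\sum_i|w_i|$. For a block $J=\{i_1<\dots<i_l\}$, with
$i_{l+1}=i_1$, the \emph{gaps} of $J$ are the elements
$g_h=(p_{i_h}^+)^{-1}p_{i_{h+1}}$ for $1\le h\le l$. They can be arbitrarily
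long in $G$. For a suitable partition, however, their projections are short.

\begin{lemma}\label{lem-gaps}
Every solution of \eqref{eq-polygon} has an admissible partition in which every
block $J=\{i_1<\dots<i_l\}$ satisfies
\[
\sum_{h=1}^l d_{B_{i_h}}(1,g_h)=\sum_{h=1}^l d_{P_J}(p_{i_h}^+,p_{i_{h+1}})
=\Oh(W+k\ell).
\]
\end{lemma}

\begin{proof}
The two sums agree by equivariance. We go through the distinct pieces among
$P_1,\ldots,P_k$ in an arbitrary order. When we reach $P$, we partition
$I_P=\{i\mid P_i=P\}$ as follows. A \emph{barrier} is a pair of distinct
indices from one previously constructed block whose piece is transverse to $P$.
Two elements of $I_P$ are put into the same block if no barrier separates them
on the circle.

Two new blocks are separated by a barrier, so they do not cross. Nor does a new
block cross an earlier block with a transverse piece. Hence crossing blocks
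have orthogonal pieces, and the final partition is admissible.

Let $J$ be a block with piece $P$, and let $i,j$ be cyclically consecutive
elements of $J$ (possibly $i=j$). Let $U$ be the set of indices strictly
between them, ordered from $i$ to $j$. Every element of $U\cap I_P$ is
separated from $J$ by a barrier for $P$. It therefore lies in an interval
$[a,b]\subseteq U$ such that $\{a,b\}$ is a barrier. Let
$[a_1,b_1],\ldots,[a_q,b_q]$ be the maximal intervals of this kind, numbered so
that $a_1<\dots<a_q$ and $b_1<\dots<b_q$. If $a_{\nu+1}\le b_\nu$, then the two
barriers belong to the same block or to crossing blocks. Their pieces are then
equal or orthogonal.

Now walk along the sequence $p_i^+,p_{i+1},p_{i+1}^+,\ldots,p_j$, with the
following shortcuts. On reaching $p_{a_\nu}$, jump to $p_{b_\nu}^+$. On
reaching $p_{b_\nu}^+$, jump to $p_{b_{\nu+1}}^+$ if $a_{\nu+1}\le b_\nu$, and
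otherwise continue along the sequence. Since $p_a$ and $p_a^+$ are
$\ell$-anchors of $P_a$, the moves have the following lengths with respect to
$d_P$.
\begin{itemize}
\item A jump has length at most $C\ell$ by (A5).
\item A step from $p_a$ to $p_a^+$ is made only if $P_a\ne P$. It has length at
most $C\ell$, by (A4) or (A5).
\item A step from $p_a^+$ to $p_{a+1}$ has length at most $C(|w_a|+1)$ by (A2).
\end{itemize}
Over all gaps of $J$ there are at most $k$ jumps, and no step is made twice.
The triangle inequality gives the bound.
\end{proof}

\begin{lemma}\label{lem-local}
Let $J=\{i_1<\dots<i_l\}$ be a block of the partition from
Lemma~\ref{lem-gaps}.
\begin{enumerate}[(a)]
\item $S_J(s)$ contains a tuple with $\sum_{i\in J}|t_i|_{B_i}=\Oh(W+k\ell)$.
\item Suppose that $P_J\in\ZZ$, and write $B_i=\langle z_i\rangle$. There are
signs $\varepsilon_i$ and an integer $c_J$ with $|c_J|=\Oh(W+k\ell)$ such that
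$(z_i^{a_i})_{i\in J}\in S_J(s)$ if and only if
$\sum_{i\in J}\varepsilon_ia_i=c_J$.
\item Otherwise all $B_i$ with $i\in J$ equal the same $H_j$, and $S_J(s)$ is
defined by the equation $t_{i_1}\rho(g_1)\cdots t_{i_l}\rho(g_l)=1$ in $H_j$.
Moreover, $\sum_h|\rho(g_h)|_{H_j}=\Oh(W+k\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
After a cyclic rotation, the equation defining $S_J(s)$ reads
$t_{i_1}g_1\cdots t_{i_l}g_l=1$. We have $g_hB_{i_{h+1}}g_h^{-1}=B_{i_h}$, so
the left side always lies in $B_{i_1}g$, where $g=g_1\cdots g_l$. Since $s$
satisfies the equation, $g\in B_{i_1}$. Hence $(g^{-1},1,\ldots,1)\in S_J(s)$.
Equivariance gives $d_{B_{i_1}}(1,g)\le\sum_hd_{B_{i_h}}(1,g_h)$, so (a)
follows from Lemma~\ref{lem-gaps} and (A3).

In (b), each $\iota_i$ maps $z_i$ to a generator of $P_J$. Thus \eqref{eq-SJ}
is a linear equation of the stated form, and (a) bounds its right side. In (c),
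the gaps normalize $H_j$, and $t_{i_1}g_1\cdots t_{i_l}g_l$ lies in $H_j$. So
this product equals its image under $\rho$. The bound follows from
Lemma~\ref{lem-gaps} and (A3).
\end{proof}

\subsection{Projection systems transfer knapsack semilinearity}

\begin{theorem}\label{thm-transfer}
Let $G$ have a decidable word problem and a projection system relative to
knapsack-semilinear subgroups $H_1,\ldots,H_r$. Then $G$ is
knapsack-semilinear. Put $\Kf=\max\{1,\Kf_{H_1},\ldots,\Kf_{H_r}\}$. There is a
constant $c$ such that
\begin{equation}\label{eq-bound}
\Ef_G(n,m)\le n\kappa^2\big(c\,\kappa^{\alpha-1}(\kappa+n/m)\big)^m ,
\end{equation}
where $\kappa=\sqrt m\,\Kf(cmn,m)$. If $r=0$, then
\[
\Ef_G(n,m)\le (cn/m)^m .
\]
If $r=0$ and the word problem can be solved in polynomial time, then
solvability of systems of exponent equations over $G$ belongs to $\NP$.
\end{theorem}

\begin{proof}
Let $e=u_1^{x_1}v_1\cdots u_m^{x_m}v_m$ have length at most $n$. Expressions of
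smaller degree are included by allowing empty words $u_\mu$.

\medskip\noindent\emph{Step 1: Splitting the powers.}
We treat each choice of residues $r_x$ modulo $N$ for the variables separately,
and substitute $Nx+r_x$ for $x$. Undoing this substitution changes the bounds
only by a constant factor. Apply (A1) to every $u_\mu$, omitting trivial
factors. Since the factors commute, a cyclic rotation turns $e=1$ into
\begin{equation}\label{eq-split}
b_1^{y_1}w_1\cdots b_k^{y_k}w_k=1 .
\end{equation}
Here $k\le\alpha m$, each $y_i$ is one of the variables, and $b_i$ lies in a
base group $B_i$ of size $\Oh(n)$. Both $\sum_i|w_i|$ and $\sum_i|b_i|_{B_i}$
are $\Oh(n)$. If $k=0$ we have an instance of the word problem, so assume
$k\ge1$.

\medskip\noindent\emph{Step 2: Local equations.}
A solution of \eqref{eq-split} gives a solution $s$ of \eqref{eq-polygon}. Take
the partition $\Pi$ from Lemma~\ref{lem-gaps}. By Lemma~\ref{lem-local}, the
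condition $(b_i^{y_i})_{i\in J}\in S_J(s)$ for a block $J$ is one of the
following \emph{local equations}:
\begin{itemize}
\item for a \emph{cyclic block} ($P_J\in\ZZ$), a linear equation
$\sum_{i\in J}\pm|b_i|_{B_i}\,y_i=c_J$ with $|c_J|=\Oh(mn)$;
\item for any other block, which we call \emph{peripheral}, an exponent
equation of length $\Oh(mn)$ and degree $|J|$ over some $H_j$.
\end{itemize}
The pieces $P_i$ that come from a single power $u_\mu^{x_\mu}$ are a
simultaneous conjugate of the pieces in (A1). They are therefore distinct, and
so $|J|\le m$.

The given solution satisfies all local equations. By
Lemma~\ref{lem-exchange}, every valuation that satisfies them solves
\eqref{eq-split}. Only finitely many systems of this size exist. Hence the
solution set of \eqref{eq-split} is a finite union of solution sets of systems
of local equations.

\medskip\noindent\emph{Step 3: The magnitude.}
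Fix one such system. In the equation of a peripheral block $J$, regard the
$|J|$ exponents as distinct variables. Represent its solution set as in
Lemma~\ref{lem-ES}, with entries at most $K=\Kf(cmn,m)$, and choose one of the
linear sets. Membership of $(y_i)_{i\in J}$ in this set is expressed by $|J|$
linear equations, with a new unknown for each period.

For each choice we obtain a system $Mw=b$ with at most $k$ rows and
$\Oh(m^3\kappa)$ unknowns. The Euclidean norm of $b$ is $\Oh(m^2n\kappa)$. By
Lemma~\ref{lem-ILP} it remains to bound the minors of $(M\mid b)$. We use
Hadamard's inequality for columns.

Let $\beta_\mu\le\alpha$ be the number of factors of $u_\mu^N$ whose base group
is some $H_j$. The column of a new unknown has norm at most
$\sqrt mK=\kappa$. All these columns are supported in a set of
$\sum_\mu\beta_\mu$ rows, so a non-zero minor uses at most $\sum_\mu\beta_\mu$
of them. The power $u_\mu^{x_\mu}$ contributes at most
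$\lambda_\mu=\beta_\mu+(\alpha-\beta_\mu)C|u_\mu|$ to the norm of the column of
$x_\mu$. Thus every minor has absolute value at most
\[
\Oh(m^2n\kappa)\cdot\prod_{\mu=1}^m\kappa^{\beta_\mu}(1+\lambda_\mu).
\]
Both for $\beta_\mu=\alpha$ and for $\beta_\mu<\alpha$, the $\mu$-th factor is
$\Oh(\kappa^{\alpha-1}(\kappa+|u_\mu|))$. Since $\sum_\mu|u_\mu|\le n$, the
inequality of arithmetic and geometric means gives \eqref{eq-bound}. Powers of
$m$ are absorbed in $c^m$.

If $r=0$, there are no new unknowns. Then $M$ has at most $m$ columns, whose
norms sum to $\Oh(n)$, and $b$ has norm $\Oh(m^2n)$. As the system is solvable,
$(M\mid b)$ has rank at most $m$. So for some constant $c_0$, a minor that
avoids $b$ is at most $(c_0n/m)^m$ in absolute value, and a minor that uses $b$
is at most $\Oh(m^2n)(c_0n/m)^{m-1}$. This gives the bound $(cn/m)^m$.

\medskip\noindent\emph{Step 4: Effectiveness.}
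A \emph{certificate} consists of the following data.
\begin{enumerate}[(i)]
\item The residues, and factorizations of the $u_\mu^N$ into commuting elements
$c_ib_ic_i^{-1}$. Each $b_i$ is given as a word in some $B_i=H_j$, or as a
power of a word $z_i$, in which case $B_i=\langle z_i\rangle$. This determines
\eqref{eq-split}.
\item A solution $t$ of \eqref{eq-polygon}, with $t_i$ written in the
generators of $B_i$, and a partition $\Pi$. In each block, either all $B_i$ are
the same $H_j$ or all are given as $\langle z_i\rangle$. With respect to $t$,
groups $P_i$ from crossing blocks must commute.
\item A witness for each gap $g_h$ with respect to $t$. In a cyclic block it is
a sign with $g_hz_{i_{h+1}}g_h^{-1}=z_{i_h}^{\pm1}$. In a peripheral block it
is an element $f_h\in H_j$ such that $f_h^{-1}g_h$ centralizes $H_j$.
\end{enumerate}
A certificate can be checked with polynomially many instances of the word
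problem, each of polynomial length. It proves that $\Pi$ is admissible for $t$.
It also supplies, for each block $J$, an equation that implies
$(b_i^{y_i})_{i\in J}\in S_J(t)$. For a cyclic block this is the linear
equation saying that the exponent sum in \eqref{eq-SJ} is zero. For a
peripheral block it is
\[
b_{i_1}^{y_{i_1}}f_1\cdots b_{i_l}^{y_{i_l}}f_l=t_{i_1}f_1\cdots t_{i_l}f_l .
\]
Lemma~\ref{lem-exchange} holds for arbitrary subgroups $B_i$. So the equations
of any certificate describe only solutions of $e=1$, whether or not its cyclic
groups belong to $\ZZ$.

Conversely, every system from Step~2 is described by a certificate of size
polynomial in $n$. Assemble $t$ from the tuples in Lemma~\ref{lem-local}(a). By
Lemma~\ref{lem-exchange}, $\Pi$ is admissible for $t$ and $S_J(t)=S_J(s)$. The
gaps with respect to $t$ have polynomial length in $G$. Take $f_h=\rho(g_h)$,
which has polynomial length in $H_j$ by (A2) and (A3). This is a witness, since
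$\ker\rho$ and $H_j$ are normal subgroups of $N_G(H_j)$ with trivial
intersection and therefore commute. For this certificate the equations define
the sets $S_J(s)$ exactly.

Thus $\Sol_G(e)$ is computed by enumerating all certificates up to a polynomial
size. For the last claim, guess the residues and one certificate for each
equation of the system. What remains is a system of linear equations over $\N$,
and solvability of such systems is in $\NP$.
\end{proof}

\subsection{Graph products have projection systems}\label{sec-gp}
Let $G$ be the graph product of non-trivial finitely generated groups $G_v$
($v\in V$) over a finite graph with clique number $\alpha$. That is, $G$ is
their free product modulo commutation of adjacent groups. We generate $G$ by
the union of the generating sets of the $G_v$. For $U\subseteq V$, let $G_U$ be
the subgroup generated by the $G_u$ with $u\in U$. It is a retract of $G$. Let
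$\lk(U)$ be the set of vertices adjacent to all vertices of $U$. Conjugates of
the groups $G_U$ are called \emph{parabolic}.

Every $g\in G$ has a reduced factorization into \emph{syllables} from the
vertex groups, unique up to commutations \cite{Gre}. The length $|g|$ is the
sum of the lengths of the syllables, and the \emph{support} of $g$ is the set
of vertices that occur. Following \cite[Lemma~5.11]{FLZ}, we call $g$
\emph{well-behaved} if its support has at least two vertices and is not a join,
and no reduced factorization of $g$ begins and ends in the same vertex group.
The powers of such a factorization are reduced. We use the following facts.
\begin{enumerate}
\item[(G1)] Every $g$ can be written as $sh_1\cdots h_js^{-1}$ with
$j\le\alpha$ and $2|s|+\sum_i|h_i|\le3|g|$. Each $h_i$ is a syllable or
well-behaved, and vertices from the supports of different $h_i$ are adjacent
\cite[Lemma~5.12 and its proof]{FLZ}.
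\item[(G2)] An intersection of two parabolic subgroups is parabolic. If
$gG_Ug^{-1}\le hG_{U'}h^{-1}$, then $U\subseteq U'$, and the subgroups are
equal if $U=U'$. The normalizer of $G_U$ is $G_U\times G_{\lk(U)}$
\cite[Section~3]{AM}.
\end{enumerate}

For $v\in V$ let $T_v$ be the Bass--Serre tree of the splitting
\[
G=G_{V\setminus\{v\}}*_{G_{\lk(v)}}\big(G_v\times G_{\lk(v)}\big).
\]
Write $o$ and $y_v$ for the vertices corresponding to the left and right
factor. The group $G_v$ permutes the neighbours of $y_v$ simply transitively.
Let $g=g_0a_1g_1\cdots a_jg_j$ be a reduced factorization with $G_v$-syllables
$a_1,\ldots,a_j$. Then the geodesic $[o,go]$ has length $2j$. With
$f=g_0a_1\cdots g_{i-1}$, it passes through $fo$, $fy_v$ and $fa_io$, and we
say that it \emph{turns by} $a_i$ at $fy_v$. In particular, a well-behaved
element is hyperbolic in $T_v$, with $o$ on its axis, if $v$ is in its support.
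Otherwise it fixes $o$.

Let $\ZZ$ consist of the conjugates of all groups $\langle z\rangle$, where $z$
is well-behaved and not a proper power in $G$.

\begin{lemma}\label{lem-gp-root}
Every well-behaved element $h$ equals $z^a$ for some $a\ge1$ and some
well-behaved $z$ that is not a proper power. Moreover, $|h|=a|z|$.
\end{lemma}

\begin{proof}
Let $U$ be the support of $h$. Write $h=z^a$ with $a$ maximal; this is possible
because $h$ is hyperbolic in some $T_v$. After applying the retraction we may
assume that $z\in G_U$. Then $z$ has support $U$ and is not a proper power.
Suppose that a reduced factorization of $z$ begins and ends in $G_v$. Then
$[o,zo]$ and $[o,z^{-1}o]$ start with the same edge of $T_v$, which contradicts
$o\in A_h=A_z$. So $z$ is well-behaved, and hence $|z^a|=a|z|$.
\end{proof}

\begin{lemma}\label{lem-gp-axes}
Let $\langle z\rangle\in\ZZ$, where $z$ is hyperbolic in $T_v$.
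\begin{enumerate}[(a)]
\item An element that fixes a segment of $A_z$ of length $|V|\tau(z)$ pointwise
commutes with $z$ and fixes $A_z$ pointwise.
\item If $\langle z'\rangle\in\ZZ$ differs from $\langle z\rangle$ and $z'$ is
hyperbolic in $T_v$, then $A_z\cap A_{z'}$ has length less than
$(|V|+1)\tau(z)+\tau(z')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $a$ be a vertex of $A_z$, and let $F_j$ be the pointwise stabilizer of
$[a,z^ja]$. The groups $F_1\ge F_2\ge\cdots$ are parabolic and lie in a
conjugate of $G_{\lk(v)}$. By (G2), $F_j=F_{j+1}$ for some $j\le|V|$. Since
$F_{j+1}=F_j\cap zF_jz^{-1}$, (G2) shows that $z$ normalizes $F=F_j$. So $F$ is
the pointwise stabilizer of $A_z$.

Write $F=gG_Xg^{-1}$ with $X\subseteq\lk(v)$. Then
$g^{-1}zg\in G_X\times G_{\lk(X)}$. Let $U$ be the support of a well-behaved
conjugate of $z$. As $z$ is hyperbolic in $T_u$ for every $u\in U$, we have
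$U\subseteq X\cup\lk(X)$. The set $U$ is not a join and contains $v\notin X$,
so it is disjoint from $X$. Hence the retraction onto $G_X$ kills $z$.
Therefore $z$ lies in $F'=gG_{\lk(X)}g^{-1}$, which commutes with $F$.

(b) Otherwise $A_z=A_{z'}$ by (a) and Lemma~\ref{lem-overlap}. The argument
above then gives $z,z'\in F'$. Since $F\cap F'=1$, the group
$\langle z,z'\rangle$ acts faithfully on $A_z$ by translations, so it is
cyclic. Neither element is a proper power, and thus
$\langle z\rangle=\langle z'\rangle$.
\end{proof}

The pieces are the members of $\ZZ$ and the conjugates of the $G_v$. We call
the latter \emph{vertex pieces}. Two distinct pieces are declared orthogonal if
they commute elementwise. To a piece $P$ we assign a tree $T_v$ and a function
$d_P$ on pairs of its vertices.
\begin{itemize}
\item Let $P\in\ZZ$. Take the first $v$, in a fixed order of $V$, such that $P$
acts hyperbolically on $T_v$. Let $d_P(a,b)$ be the distance between the
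projections of $a$ and $b$ to the axis of $P$.
\item Let $P=gG_vg^{-1}$, and put $y_P=gy_v$. For $a,b\ne y_P$, the geodesics
from $y_P$ to $a$ and $b$ pass through neighbours $gho$ and $gh'o$ with
$h,h'\in G_v$. Let $d_P(a,b)=|h^{-1}h'|$. Neither $y_P$ nor $d_P$ depends on
the choice of $g$.
\end{itemize}
For $x,y\in G$ put $d_P(x,y)=d_P(xo,yo)$. For a vertex piece, this is $0$
unless $[xo,yo]$ passes through $y_P$. In that case it is the length of the
syllable of $x^{-1}y$ by which the geodesic turns there.

\begin{proposition}\label{prop-gp}
These data form a projection system relative to the groups $G_v$, with $N=1$
and with $\alpha$ the clique number.
\end{proposition}

\begin{proof}
(A1) follows from (G1) and Lemma~\ref{lem-gp-root}. Equivariance, (A2) and (A3)
are immediate from the definitions. Here $\rho$ is the projection
$G_v\times G_{\lk(v)}\to G_v$, and $|\rho(g)|=d_{G_v}(1,g)$.

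Call an anchor $x$ of $Q$ \emph{exact} if $x^{-1}Qx$ is a vertex group or has a
well-behaved generator. When (G1) is applied to a conjugate of a well-behaved
element or of a syllable, only one factor occurs, as one sees from the actions
on the trees and the retractions onto the vertex groups. So every $\ell$-anchor
is within distance $3\ell$ of an exact $3\ell$-anchor. By (A2), it suffices to
prove (A4) and (A5) for exact anchors of $Q$ and $Q'$.

Let $T_v$ be the tree of $P$. For a piece $Q$, define a subtree $T(Q)$ of $T_v$
as follows. It is the axis if $Q$ acts hyperbolically, the ball of radius $1$
about $y_Q$ if $Q$ is conjugate to $G_v$, and the fixed tree of $Q$ in all
other cases. It contains $xo$ for every exact anchor $x$ of $Q$. If
$Q\perp Q'$, then $T(Q)$ is $Q'$-invariant and hence meets $T(Q')$.

\emph{Case 1: $P\in\ZZ$.} Let $A$ be the axis of $P$. Generators of cyclic
pieces with an $\ell$-anchor have translation length at most $2\ell$. If
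$Q\perp P$, then $Q$ does not act hyperbolically, since it would have axis $A$,
contrary to Lemma~\ref{lem-gp-axes}(b). So $xo$ and $hxo$ are at distance at
most $2$, which gives (A4). If $Q$ is transverse to $P$, then $T(Q)\cap A$ has
length $\Oh(\ell)$ by Lemma~\ref{lem-gp-axes}. The projection of $T(Q)$ to $A$
is this intersection or a single vertex. As $T(Q)$ meets $T(Q')$, we get (A5).

\emph{Case 2: $P$ is a vertex piece.} Let $Q\ne P$ and $h\in Q$. If $Q$ is a
vertex piece, then $[xo,hxo]$ avoids $y_P$, so $d_P(x,hx)=0$. If
$x^{-1}Qx=\langle z\rangle$ with $z$ well-behaved, then $d_P(x,hx)$ is $0$ or
the length of a syllable of $z$. This gives (A4).

Now let $Q$ be transverse to $P$, and suppose that $y_P\in T(Q)$. Then $Q$ is
not conjugate to $G_v$, since that would give $y_Q=y_P$ and $Q=P$. Nor does $Q$
fix $y_P=gy_v$: it is killed by the retraction onto $G_v$, so it would lie in
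$gG_{\lk(v)}g^{-1}$ and commute with $P$. Hence $T(Q)$ is an axis, and it turns
at $y_P$ by a syllable of length at most $\ell$. So for every transverse $Q$,
the set $T(Q)\setminus\{y_P\}$ has $d_P$-diameter at most $\ell$. Commuting
hyperbolic elements have the same axis. Therefore $T(Q)$ and $T(Q')$ share a
vertex other than $y_P$, and (A5) follows.

We record that if $Q$ and $Q'$ are vertex pieces, then the subtree
$T(Q)\cup T(Q')$ avoids $y_P$, so that $d_P(x,x')=0$.
\end{proof}

\begin{theorem}\label{thm-gp}
Let $G$ be a graph product of knapsack-semilinear groups $G_v$, with clique
number $\alpha$, and let $\Kf=\max\{1,\max_v\Kf_{G_v}\}$. Then $G$ is
knapsack-semilinear, and \eqref{eq-bound} holds with
$\kappa=\sqrt m\,\Kf(3n,m)$. If $G$ is a graph group, then
$\Ef_G(n,m)\le(cn/m)^m$ for a constant $c$.
\end{theorem}

\begin{proof}
The word problem of $G$ is decidable \cite{Gre}, so Theorem~\ref{thm-transfer}
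applies. For the value of $\kappa$ we have to show that the peripheral local
equations can be chosen of length at most $3n$.

By (G1), equation \eqref{eq-split} has length at most $3n$, and each $B_i$ is a
vertex group or has a well-behaved generator. In Lemma~\ref{lem-gaps}, treat
the vertex pieces first. All barriers for a vertex piece $P$ then come from
vertex pieces. By Case~2 above, every jump has length $0$, and a step from
$p_a$ to $p_a^+$ has length at most $|b_a|$. Such a step is made only for
$a\notin J$. A step from $p_a^+$ to $p_{a+1}$ has length at most $|w_a|$. Since
$|\rho(g_h)|=d_{G_v}(1,g_h)$, the local equation of $J$ has length at most
$\sum_a(|b_a|+|w_a|)\le3n$.

In a graph group all $G_v$ are infinite cyclic. We can then add the vertex
pieces to $\ZZ$, keep their functions $d_P$, and take $r=0$. This creates new
anchors, but these are covered by the reduction to exact anchors in the proof
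of Proposition~\ref{prop-gp}.
\end{proof}

\subsection{A matching lower bound}
Let $\mathsf{P4}$ be the path with consecutive vertices $a,b,c,d$, and let
$\mathsf{C4}$ be obtained from it by joining $d$ to $a$.

\begin{proposition}\label{prop-lower}
Let $G$ be a knapsack-semilinear group that contains the graph group of
$\mathsf{P4}$ or of $\mathsf{C4}$. Then there is $\epsilon>0$ with
$\Kf_G(n,m)\ge\lfloor\epsilon n/m\rfloor^m$ for all $1\le m\le n$.
\end{proposition}

\begin{proof}
For $1\le i\le m$ put $(z_i,t_i)=(b,d)$ if $i$ is odd and $(z_i,t_i)=(c,a)$ if
$i$ is even. Put $z_{m+1}=1$. Then $t_i$ commutes with $z_{i+1}$ but not with
$z_i$. For $q\ge1$ consider the knapsack equation
\[
z_1^q\,\prod_{i=1}^m\Big((z_i^{-1}z_{i+1}^q)^{x_i}\,t_i\Big)=t_1\cdots t_m .
\]
With $x_0=1$ and $k_i=qx_{i-1}-x_i$, the left side equals
$z_1^{k_1}t_1z_2^{k_2}t_2\cdots z_m^{k_m}t_m$. This word is geodesic in the
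graph group. Indeed, $a$ and $d$ occur only positively, any two powers of $b$
are separated by a $d$, and any two powers of $c$ are separated by an $a$.
Comparing lengths forces all $k_i$ to vanish. So the only solution is
$x_i=q^i$, and the solution set has magnitude $q^m$.

If $a,b,c,d$ have length at most $L$ in $G$, the equation has length at most
$Lm(q+3)\le4Lmq$. We can therefore take $\epsilon=1/(4L)$.
\end{proof}

\section{Part 2: Knapsack in mapping class groups and braid groups}

Let $S$ be a connected orientable surface of genus $g_S$ with $p_S$ punctures
and no boundary. Assume that its \emph{complexity} $3g_S-3+p_S$ is at least
$2$. Let $G=\Mod(S)$ be its orientation-preserving mapping class group, and
write $D_\gamma$ for the Dehn twist about $\gamma$. We refer to \cite{FM} for
background. Our aim is to construct a projection system for $G$ with $r=0$.

\subsection{Results on subsurface projections}
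A \emph{domain} is an isotopy class of essential connected subsurfaces other
than pairs of pants. Annuli and $S$ itself are included. An annulus around a
boundary curve of a non-annular domain $Y$ counts as disjoint from $Y$, and not
as nested in it. No domain is disjoint from itself. We say that $V$ \emph{cuts}
$Y$ if $V$ is properly nested in $Y$, or if the two are distinct and neither
disjoint nor nested.

Each domain $Y$ has a curve graph $\CC(Y)$. For an annulus this is the arc
graph of the compactified annular cover. If $V$ cuts $Y$, then the projection
$\pi_Y(\partial V)\subseteq\CC(Y)$ is non-empty. Fix a complete marking $\mu$.
For $x,y\in G$ put $\pi_Y(x)=\pi_Y(x\mu)$, and let $d_Y(x,y)$ be the diameter
of $\pi_Y(x)\cup\pi_Y(y)$. The following hold with constants that do not depend
on the domains.
\begin{enumerate}
\item[(M1)] The graphs $\CC(Y)$ are $\delta$-hyperbolic, and
$d_Y(x,y)=\Oh(|x^{-1}y|+1)$. If $V,V'$ cut $Y$ and are equal or disjoint, then
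$\pi_Y(\partial V)\cup\pi_Y(\partial V')$ has diameter $\Oh(1)$
\cite{MM1,MM2}.
\item[(M2)] There is a constant $M$ with the following property. If $V$ cuts
$Y$ and $d_V(x,y)>M$, then every geodesic from $\pi_Y(x)$ to $\pi_Y(y)$ comes
within distance $M$ of $\pi_Y(\partial V)$. For nested domains this is the
bounded geodesic image theorem \cite[Theorem~3.1]{MM2}. Otherwise it follows
from Behrstock's inequality \cite[Theorem~4.3]{Beh}, which shows that one of
the endpoints is close to $\pi_Y(\partial V)$.
\item[(M3)] For every sufficiently large threshold $R$, the length $|x^{-1}y|$
agrees with the sum of all those $d_Y(x,y)$ that are at least $R$, up to
multiplicative and additive constants depending on $R$
\cite[Theorems~6.12 and~7.1]{MM2}.
\item[(M4)] A pseudo-Anosov class of a non-annular domain $Y$ has stable
translation length at least $\tau_0>0$ on $\CC(Y)$ \cite{MM1}. For an annulus
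$Y$ with core $\gamma$, the orbit maps $j\mapsto D_\gamma^j(a)$ are
$(1,\Oh(1))$-quasi-isometries from $\Z$ to $\CC(Y)$ \cite[Section~2.4]{MM2}. We
take $\tau_0\le1$.
\item[(M5)] For non-annular $Y$, the mapping class group of the interior of $Y$
acts acylindrically on $\CC(Y)$. That is, for every $\epsilon$ there are $R$
and $k$ such that at most $k$ elements move each of two given points at
distance at least $R$ by at most $\epsilon$. This is due to Bowditch
\cite{Bow}, and is classical when $\CC(Y)$ is the Farey graph. In this group,
the stabilizer of the pair of fixed points at infinity of a pseudo-Anosov class
is virtually cyclic.
\end{enumerate}

We also need standard facts on axes in hyperbolic spaces; see \cite{CDP}. Let
$z$ act on $\CC(Y)$ with stable translation length $\tau(z)\ge\tau_0$. Its
\emph{axis} $A_z$ is the set of vertices on $(1,20\delta)$-quasi-geodesic lines
between its two fixed points at infinity. The axis depends only on this pair of
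points and is $(1,\Oh(1))$-quasi-isometric to $\R$. Composing nearest-point
projection with such a quasi-isometry gives a coarsely $1$-Lipschitz map
$\theta\colon\CC(Y)\to\R$, which we call the \emph{coordinate} of $z$. With a
suitable orientation, for all vertices $a$ and all $j\in\Z$,
\begin{equation}\label{eq-theta}
\theta(z^ja)=\theta(a)+j\tau(z)+\Oh(1),\qquad d(a,A_z)=\Oh(d(a,za)).
\end{equation}
Along a geodesic, $\theta$ stays within $\Oh(1)$ of the interval spanned by its
values at the endpoints. We write $\theta(x)$ for $\theta(\pi_Y(x))$, and
similarly $\theta(\partial V)$; these are defined up to $\Oh(1)$. Then (M2)
implies:
\begin{enumerate}
\item[(M6)] If $V$ cuts $Y$ and $d_V(x,y)>M$, then $\theta(\partial V)$ is
within $\Oh(1)$ of the interval between $\theta(x)$ and $\theta(y)$.
\end{enumerate}
Finally, (M5) has the following well-known consequence.
\begin{enumerate}
\item[(M7)] If $z,z'$ are pseudo-Anosov on $Y$ with different pairs of fixed
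points, then the projection of $A_{z'}$ to $A_z$ has diameter
$\Oh(\tau(z)+\tau(z'))$.
\end{enumerate}
Indeed, if the projection is long, then the axes stay $\Oh(1)$-close along it.
Replace $z'$ by its inverse if necessary, so that both elements translate in
the same direction. If the length exceeds $k\tau(z)+\tau(z')+R+\Oh(1)$, then
the commutators $z^{-j}z'^{-1}z^jz'$ ($0\le j\le k$) move two points at
distance $R$ by at most a constant $\epsilon$ that is independent of $k$ and
$R$. For the $k$ and $R$ given by (M5), two of the commutators coincide. Then
$z'$ commutes with a power of $z$ and has the same fixed points.

\subsection{The pieces}
A pseudo-Anosov class on a subsurface may twist around the boundary of that
subsurface. To obtain (A4) we have to remove this twisting.

Let $\gamma$ be the core of an annular domain $Y$. Every $f\in G$ that fixes
$\gamma$ commutes with $D_\gamma$. By (M4), there is therefore an integer
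$k(f)$ with $d(fa,D_\gamma^{k(f)}a)=\Oh(1)$ for all $a\in\CC(Y)$. The function
$k$ is a quasimorphism on the stabilizer of $\gamma$. Let
$\tw_\gamma(f)=\lim_jk(f^j)/j$ be its homogenization. It has the following
properties.
\begin{itemize}
\item $f$ moves every point of $\CC(Y)$ by $|\tw_\gamma(f)|+\Oh(1)$.
\item $\tw_\gamma(D_\gamma)=1$, and $\tw_\gamma(f)=0$ if $f$ has a bounded
orbit in $\CC(Y)$. The latter holds if $f$ fixes a curve that crosses $\gamma$.
\item $\tw_{g\gamma}(gfg^{-1})=\tw_\gamma(f)$ for all $g\in G$.
\item Like every homogeneous quasimorphism, $\tw_\gamma$ is a homomorphism on
amenable subgroups.
\end{itemize}
A class is \emph{supported} in $Y$ if it has a representative that is the
identity outside $Y$. The next lemma is the familiar rationality of fractional
Dehn twist coefficients; compare \cite{HKM}.

\begin{lemma}\label{lem-twist}
There is an integer $N_0\ge1$ with the following property. If $f$ is supported
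and pseudo-Anosov on $Y$, and $\gamma$ is a boundary curve of $Y$, then
$N_0\tw_\gamma(f)\in\Z$.
\end{lemma}

\begin{proof}
Choose a hyperbolic metric in which $\partial Y$ is geodesic. Cut the annular
cover of $\gamma$ along the preimage of $\partial Y$, and let $\Omega$ be the
union of the core and the two regions adjacent to it. The lift of $D_\gamma$
fixes all ideal points of $\Omega$.

If a side of $\gamma$ lies outside $Y$, then the lift of $f$ fixes all ideal
points of $\Omega$ on that side. If a side lies in $Y$, then it is adjacent to
a crown in the complement of the attracting geodesic lamination of $f$. The
number of spikes of this crown is at most a constant $k_0$ that depends only on
$S$. Their tips are ideal points of $\Omega$, and the lift of $f$ permutes
them.

So with $N_0=k_0!$, the lift of $f^{N_0}$ fixes an ideal point of $\Omega$ on
each side. The group $\langle D_\gamma\rangle$ acts transitively on the
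homotopy classes of arcs that join these two points. Hence
$D_\gamma^{-j}f^{N_0}$ fixes such an arc for some $j\in\Z$, and
$N_0\tw_\gamma(f)=j$.
\end{proof}

Fix a torsion-free normal subgroup $G_0$ of finite index in $G$. Let $Y$ be a
non-annular domain, and let $\xi$ be the pair of fixed points at infinity of a
pseudo-Anosov class of $Y$. Let $E_\xi$ be the group of all elements of $G_0$
that are supported in $Y$ and fix both points of $\xi$. By (M5), $E_\xi$ maps
to a virtually cyclic group, and the kernel consists of multitwists about
$\partial Y$. So $E_\xi$ is amenable, and
\[
P_\xi=\{f\in E_\xi\mid \tw_\gamma(f)=0
\text{ for every boundary curve $\gamma$ of $Y$}\}
\]
is a subgroup. It contains no non-trivial multitwist about $\partial Y$. It is
therefore torsion-free and virtually cyclic, hence cyclic. If $f$ is supported
and pseudo-Anosov on $Y$ with fixed points $\xi$, then Lemma~\ref{lem-twist}
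gives
\begin{equation}\label{eq-untwist}
\Big(f^{N_0}\prod_{\gamma}D_\gamma^{-N_0\tw_\gamma(f)}\Big)^{[G:G_0]}\in P_\xi ,
\end{equation}
where $\gamma$ runs over the isotopy classes of boundary curves of $Y$. Thus
$P_\xi$ is infinite cyclic. Its generators are pseudo-Anosov on $Y$, so $P_\xi$
determines $Y$ and $\xi$. Also, $gP_\xi g^{-1}=P_{g\xi}$.

Let $\ZZ$ consist of all groups $P_\xi$ and all groups
$\langle D_\gamma\rangle$. The \emph{support} of such a piece is the domain
$Y$, respectively the annulus with core $\gamma$. Two pieces are orthogonal if
their supports are disjoint. For $P=\langle z\rangle$ with support $Y$, let
$d_P(x,y)$ be the diameter of the nearest-point projection of
$\pi_Y(x)\cup\pi_Y(y)$ to $A_z$. This function is equivariant and satisfies the
triangle inequality. Moreover,
\begin{equation}\label{eq-dP}
d_P(x,y)=|\theta(x)-\theta(y)|+\Oh(1)\le d_Y(x,y)+\Oh(1).
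\end{equation}

\begin{lemma}\label{lem-disjoint}
If the support $Z$ of a piece $Q$ is disjoint from the domain $Y$, then every
$h\in Q$ moves every point of $\CC(Y)$ by $\Oh(1)$.
\end{lemma}

\begin{proof}
If $Y$ is not an annulus, then $h$ acts trivially on $\CC(Y)$. Let $Y$ be an
annulus with core $\gamma$. If $\gamma$ is a boundary curve of $Z$, then
$\tw_\gamma(h)=0$ by the definition of $Q$. Otherwise some curve crosses
$\gamma$ and misses $Z$, and again $\tw_\gamma(h)=0$.
\end{proof}

\subsection{Decomposing a power}
The next lemma proves (A1), with all $c_i=1$. Estimates of a similar kind
underlie the linear conjugator bounds of \cite{MM2,Tao}.

\begin{lemma}\label{lem-mcg-decomp}
There is an integer $N\ge1$ such that for every $g\in G$ we can write
$g^N=z_1^{a_1}\cdots z_k^{a_k}$, where $k\le3g_S-3+p_S$, the groups
$\langle z_i\rangle$ are pairwise orthogonal pieces, $1\le a_i=\Oh(|g|)$, and
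$|z_i|=\Oh(|g|)$.
\end{lemma}

\begin{proof}
By Nielsen--Thurston theory \cite{Iva,FM}, a fixed power of $g$ is a product of
powers of Dehn twists and of pseudo-Anosov classes supported in pairwise
disjoint domains. Raise this product to the power $N_0[G:G_0]$, apply
\eqref{eq-untwist}, and collect twists about the same curve. This gives the
factorization of $h=g^N$. Choosing one curve in each support gives a
multicurve, which bounds $k$.

Fix a factor $z^a=z_i^{a_i}$. Let $Y$ be its support and $\theta$ the
coordinate of $z$. By Lemma~\ref{lem-disjoint} and \eqref{eq-theta},
\begin{equation}\label{eq-htheta}
\theta(h^jx)=\theta(x)+ja\tau(z)+\Oh(1)\qquad(x\in G,\ j\in\Z).
\end{equation}
With (M1) this gives $a\tau(z)=\Oh(|h|)$, and hence $a=\Oh(|g|)$. We also have
$d_Y(1,z)=\Oh(|h|)$. For an annulus this follows from (M4). Otherwise $h$ acts
on $\CC(Y)$ as $z^a$. So \eqref{eq-theta}, applied to $h$, shows that
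$\pi_Y(1)$ is within $\Oh(|h|)$ of $A_z$, and $\tau(z)=\Oh(|h|)$.

Let $f=h^j$ for a sufficiently large constant $j$. It commutes with $z$. We
claim that every domain $V\ne Y$ satisfies
\begin{equation}\label{eq-root}
d_V(1,z)\le d_V(1,f)+d_V(z,zf)+\Oh(1).
\end{equation}
If $V$ is disjoint from $Y$, then Lemma~\ref{lem-disjoint} applies.

Suppose that $V$ cuts $Y$. By \eqref{eq-htheta}, the interval between
$\theta(1)$ and $\theta(z)$ has distance at least $(j-1)\tau_0-\Oh(1)$ from the
interval between $\theta(f)$ and $\theta(zf)$. For large $j$, the point
$\theta(\partial V)$ cannot be close to both. By (M6), $d_V(1,z)\le M$ or
$d_V(f,zf)\le M$. Either inequality implies \eqref{eq-root}.

In the remaining case $Y$ is properly nested in $V$. For large $j$ we have
$d_Y(z,zf)=d_Y(1,f)>M$. By (M2), $\pi_V(\partial Y)$ is within
$d_V(1,f)+\Oh(1)$ of $\pi_V(1)$ and within $d_V(z,zf)+\Oh(1)$ of $\pi_V(z)$.
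This proves \eqref{eq-root}.

Choose a threshold $R$ for (M3) that exceeds the constant in \eqref{eq-root}.
If $V\ne Y$ and $d_V(1,z)\ge3R$, then $d_V(1,f)$ or $d_V(z,zf)$ is at least
$d_V(1,z)/3\ge R$. Applying (M3) with the thresholds $3R$ and $R$, we get
$|z|=\Oh(d_Y(1,z)+|f|+1)=\Oh(|g|)$.
\end{proof}

\subsection{Mapping class groups are knapsack-semilinear}

\begin{proposition}\label{prop-mcg}
The above data form a projection system for $\Mod(S)$ with $r=0$.
\end{proposition}

\begin{proof}
(A1) is Lemma~\ref{lem-mcg-decomp}. Properties (A2) and (A3) follow from
\eqref{eq-dP}, (M1) and \eqref{eq-theta}, and (A4) follows from
Lemma~\ref{lem-disjoint}.

Let $P,Q,Q',x,x'$ be as in (A5), with supports $Y,Z,Z'$, and let
$Q=\langle z\rangle$. Since $|x^{-1}zx|\le\ell$, (M1) gives
\begin{equation}\label{eq-step}
d_Y(z^jx,z^{j+1}x)=\Oh(\ell)\qquad(j\in\Z).
\end{equation}
Neither $Z$ nor $Z'$ is disjoint from $Y$. If $Q\perp Q'$, then $Y$ cannot
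equal or be nested in one of them, since it would be disjoint from the other.
So there are three cases.

\emph{Case 1: $Z$ and $Z'$ cut $Y$.} By (M4), $d_Z(x,z^jx)>M$ for a constant
$j$. By (M2) and \eqref{eq-step}, $\pi_Y(x)$ is within $\Oh(\ell)$ of
$\pi_Y(\partial Z)$. In the same way, $\pi_Y(x')$ is within $\Oh(\ell)$ of
$\pi_Y(\partial Z')$. Now (M1) gives $d_Y(x,x')=\Oh(\ell)$, and \eqref{eq-dP}
applies.

\emph{Case 2: $Q=Q'$ and $Z=Y$.} As $Q\ne P$, the domain is not an annulus, and
the two pieces have different pairs of fixed points. Both have an
$\ell$-anchor, so their generators have translation length $\Oh(\ell)$. By
\eqref{eq-theta} and \eqref{eq-step}, $\pi_Y(x)$ and $\pi_Y(x')$ are within
$\Oh(\ell)$ of $A_z$. Now (M7) gives $d_P(x,x')=\Oh(\ell)$.

\emph{Case 3: $Q=Q'$ and $Y$ is properly nested in $Z$.} Let $\theta$ be the
coordinate of $z$ on $\CC(Z)$. By (M6) there is an interval $I$ of length
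$\Oh(1)$ such that $d_Y(y,y')\le M$ whenever $\theta(y)$ and $\theta(y')$ lie
on the same side of $I$. By \eqref{eq-theta} there are $j_1<j_2$ with
$j_2-j_1=\Oh(1)$ such that $\theta(z^jx)$ lies to the left of $I$ for
$j\le j_1$ and to the right of $I$ for $j\ge j_2$. Together with
\eqref{eq-step}, this shows that $Qx$ has $d_Y$-diameter $\Oh(\ell)$. The same
holds for $Qx'$. For large $j$ we have $d_Y(z^jx,z^jx')\le M$. Hence
$d_Y(x,x')=\Oh(\ell)$, and \eqref{eq-dP} applies.
\end{proof}

\begin{theorem}\label{thm-mcg}
Let $S$ be as above, and let $H$ be a finitely generated subgroup of $\Mod(S)$.
\begin{enumerate}[(a)]
\item $H$ is knapsack-semilinear, $\Ef_H(n,m)\le(cn/m)^m$ for a constant $c$,
and solvability of systems of exponent equations over $H$ is in $\NP$. This
applies to all braid groups and to the mapping class groups of all orientable
surfaces of finite type with non-empty boundary.
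\item Let $H$ be $\Mod(S)$ or a braid group on at least four strands. Then
knapsack for $H$ is $\NP$-complete, and there is $\epsilon>0$ with
\[
\lfloor\epsilon n/m\rfloor^m\le\Kf_H(n,m)\le\Ef_H(n,m)\le(cn/m)^m .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The group $\Mod(S)$ is automatic \cite{Mos}, so its word problem can be
solved in quadratic time. Apply Proposition~\ref{prop-mcg} and
Theorem~\ref{thm-transfer}. Rewriting an expression over $H$ in the generators
of $\Mod(S)$ multiplies its length by at most a constant. For a surface with
non-empty boundary, glue a one-holed surface of genus two to each boundary
curve. This embeds its mapping class group in some $\Mod(S)$
\cite[Theorem~3.18]{FM}. Braid groups are the case of punctured discs.

(b) Sufficiently high powers of the Dehn twists about finitely many distinct
curves generate the graph group of their disjointness graph \cite{Kob}. A
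geodesic of length three in $\CC(S)$ therefore gives a copy of the graph group
of $\mathsf{P4}$. For the five-punctured sphere the four curves lie in a
four-punctured disc, so this copy lifts to the braid group on four strands; see
also \cite{GN}. Knapsack for the graph group of $\mathsf{P4}$ is $\NP$-hard
\cite{LZ}, and Proposition~\ref{prop-lower} gives the lower bound.
\end{proof}

The surfaces without boundary of complexity less than two have virtually free
mapping class groups, which are covered by \cite{Loh}.

\section{Part 3: Knapsack in graphs of groups}

\subsection{A necessary condition}
An element $g\in G$ \emph{commensurates} a subgroup $A\cong\Z^k$ if
$A\cap gAg^{-1}$ has finite index in both groups. Conjugation by $g$ then
induces an automorphism $M_g$ of $A\otimes\Q$. We call $G$ \emph{strongly
balanced} if $M_g$ has finite order for all such $A$ and $g$. Equivalently,
some positive power of $g$ centralizes a subgroup of finite index in $A$.

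The case $k=1$ is Wise's notion of a \emph{balanced} group \cite{Wis1}: if $a$
has infinite order and $ga^pg^{-1}=a^q$, then $|p|=|q|$. The maps $M_g$ in
higher rank are central to the work of Leary and Minasyan \cite{LM}.
Semilinearity arguments related to the next lemma were used by Brough
\cite{Bro} for poly-context-free groups.

\begin{lemma}\label{lem-balanced}
Every knapsack-semilinear group is strongly balanced. Its virtually polycyclic
subgroups are virtually abelian.
\end{lemma}

\begin{proof}
Let $g$ commensurate $A\cong\Z^k$. The set
\[
R=\{(j,a,b)\in\N\times A\times A\mid g^jag^{-j}=b\}
\]
is a finite union of linear subsets of $\N\times\Z^{2k}$. Its fibre $R_j$ over
$j$ is a lattice that spans the graph $\Gamma_j\subseteq\Q^{2k}$ of $M_g^j$.
For each linear set $L$ in the union, let $V_L$ be the span of those periods of
$L$ whose first coordinate is zero. The fibre $L_j$ lies in finitely many
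translates of $V_L$, and $V_L\subseteq\Gamma_j$ if $L_j\ne\emptyset$. The
lattice $R_j$ is not covered by finitely many proper affine subspaces of
$\Gamma_j$. Hence $\Gamma_j=V_L$ for some $L$. So there are only finitely many
maps $M_g^j$.

For the second claim we use induction on the Hirsch length. An infinite
virtually polycyclic subgroup has a subgroup $H\rtimes\langle t\rangle$ of
finite index, with $t$ of infinite order. By induction, $H$ has a
characteristic subgroup $\Z^k$ of finite index. By the first claim, a positive
power of $t$ centralizes it.
\end{proof}

\subsection{Equations in elliptic elements}
In this subsection and the next, $G$ is the fundamental group of a finite graph
of groups with knapsack-semilinear vertex groups and finitely generated
virtually abelian edge groups. Let $T$ be the Bass--Serre tree and $o$ a base
vertex. Variables range over $\Z$. An expression is \emph{elliptic} if all
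elements that are raised to variable powers in it are elliptic. Its constants
are arbitrary.

Each edge group is the set of values of a fixed expression
$w(y)=a_1^{y_1}\cdots a_j^{y_j}$. For the $a_i$ take coset representatives of a
free abelian subgroup of finite index, followed by a basis of that subgroup. In
particular, membership in an edge group is decidable in the adjacent vertex
groups. So we can compute reduced forms of elements of $G$ and distances in
$T$. We can decide whether $u$ is hyperbolic, since this is equivalent to
$d(o,u^2o)>d(o,uo)$. We can also compute any finite part of $A_u$, or conjugate
an elliptic $u$ into a vertex group.

\begin{lemma}\label{lem-elliptic}
For an elliptic expression $e$, the solution set of $e=1$ is effectively
semilinear.
\end{lemma}

\begin{proof}
Write each elliptic element as a conjugate of an element of a vertex group.
Then $e$ takes the form $f_0\eta_1f_1\cdots\eta_lf_l$, where
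$\eta_1\cdots\eta_l$ is a closed edge path in the graph and each $f_i$ is an
expression over the appropriate vertex group. We use induction on $l$. The case
$l=0$ is our hypothesis.

Let $l>0$. By the normal form theorem \cite[Section~I.5.2]{Ser}, for every
solution there is an $i$ such that $\eta_{i+1}$ is the reverse of $\eta_i$ and
the value of $f_i$ lies in the edge group. Let $w'(y)$ be the image of $w(y)$
in the vertex group of $f_i$, and $w''(y)$ its image at the other end of the
edge, with fresh variables $y$. Let $e_i$ arise from $e$ by replacing
$\eta_if_i\eta_{i+1}$ by $w''(y)$. Then $e=1$ is equivalent to the disjunction,
over all $i$ for which $\eta_{i+1}$ is the reverse of $\eta_i$, of the formulas
\[
\exists y\colon\ f_i=w'(y)\ \wedge\ e_i=1 .
\]
The first equation is over a vertex group, and the second has a shorter path.
\end{proof}

\subsection{Eliminating hyperbolic powers}
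Consider the following condition.
\begin{enumerate}
\item[($*$)] For every hyperbolic $u\in G$ there is a segment $I\subseteq A_u$
of positive length such that some positive power of $u$ centralizes a subgroup
of finite index in the pointwise stabilizer of $I$.
\end{enumerate}

\begin{lemma}\label{lem-merge}
Assume $(*)$, and let $u,v\in G$ be hyperbolic. There are integers $L,p\ge1$
and a finite set $Y\subseteq\Z\times G$ with the following properties.
\begin{enumerate}[(a)]
\item For each $(q,c)\in Y$, the element $c$ is elliptic and commutes with
$u^q$.
\item If $f\in G$ and $A_u\cap fA_v$ has length at least $L$, then
$fv^pf^{-1}=u^qc$ for some $(q,c)\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
By $(*)$, some power $u^k$ with $k\ge1$ centralizes an abelian subgroup $F_0$
of finite index in the stabilizer of $I$. Then $F_0$ fixes all segments
$u^{kj}I$. So it lies in the pointwise stabilizer $F$ of $A_u$, and $F$ has
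finite index in the stabilizer of $I$. It follows that some segment
$I'\supseteq I$ of $A_u$ has pointwise stabilizer exactly $F$. Since $u$
normalizes $F$, the same is true of every segment of $A_u$ of length at least
$|I'|+\tau(u)$. By Lemma~\ref{lem-overlap} there is an $L$ for which the
assumption in (b) implies $fA_v=A_u$.

Let $E$ be the setwise stabilizer of $A_u$. The quotient $E/F$ is infinite
cyclic or infinite dihedral. So the abelian group
$E_0=\langle u^k\rangle\times F_0$ has finite index in $E$. Choose $p$ such
that $E_0$ contains the $p$-th power of every element of $E$. The elements
$fv^pf^{-1}$ with $fA_v=A_u$ lie in $E_0$, and any two of them are conjugate in
$E$. An element of $E_0$ has only finitely many conjugates in $E$. Write these
finitely many elements as $u^qc$ with $k\mid q$ and $c\in F_0$.
\end{proof}

\begin{proposition}\label{prop-tree}
If $(*)$ holds, then $G$ is knapsack-semilinear.
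\end{proposition}

\begin{proof}
Write the given expression as $e=f_0u_1^{x_1}f_1\cdots u_k^{x_k}f_k$, where the
$u_i$ are hyperbolic and the $f_i$ are elliptic expressions. We use induction
on $k$. The case $k=0$ is Lemma~\ref{lem-elliptic}.

Let $o_i$ be the projection of $o$ to $A_{u_i}$. An elliptic element $h$
satisfies $d(o,h^jo)\le d(o,ho)$ for all $j$. So we can compute a number $D$
that bounds all $d(o,o_i)$, and all $d(o,f_io)$ under every valuation.

\medskip\noindent\emph{Step 1: Computing the data of Lemma~\ref{lem-merge}.}
For $1\le i<k$ and $L\ge1$, let $X_i(L)$ be the set of valuations for which
$A_{u_i}\cap f_iA_{u_{i+1}}$ has length at least $L$. We claim that $X_i(L)$ is
effectively semilinear. The geodesic $[o_i,f_io_{i+1}]$ has length at most
$3D$, and it meets the intersection of the two lines if they intersect. So a
common segment of length $L$, if there is one, can be found within distance
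$3D+L$ of both $o_i$ and $f_io_{i+1}$. Hence $X_i(L)$ is a computable Boolean
combination of conditions $f_i\eta'=\eta$ for fixed oriented edges $\eta,\eta'$
of $T$. Such a condition is false if the edges lie in different orbits.
Otherwise it has the form $\exists y\colon gf_ig'=w(y)$ with constants $g,g'$.
The claim now follows from Lemma~\ref{lem-elliptic}.

The equations $f_iu_{i+1}^pf_i^{-1}=u_i^qc$, for fixed $p,q,c$, are elliptic as
well. So for a given triple $(L,p,Y)$ we can decide whether it satisfies
Lemma~\ref{lem-merge}(a), and whether it satisfies (b) for all values $f$ of
$f_i$, where $u=u_i$ and $v=u_{i+1}$. The lemma guarantees that an exhaustive
search finds such a triple $(L_i,p_i,Y_i)$. Let $L=\max_iL_i$, or $L=1$ if
$k=1$.

\medskip\noindent\emph{Step 2: A small exponent or a long overlap.}
We claim that every solution of $e=1$ lies in some $X_i(L_i)$ or satisfies
$|x_i|\le2L+19D$ for some $i$. Suppose not. Let $g_i$ be the value of the
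prefix of $e$ in front of $u_i^{x_i}$. Put $a_i=g_io_i$ for $i\le k$ and
$a_{k+1}=g_ku_k^{x_k}o_k$.

The vertex $a_{i+1}$ is within $3D$ of $g_iu_i^{x_i}o_i$. So $[a_i,a_{i+1}]$
has length greater than $2(L+6D)+4D$, and it lies in $g_iA_{u_i}$ except for a
final part of length at most $3D$. The lines $g_iA_{u_i}$ and
$g_{i+1}A_{u_{i+1}}$ overlap in length less than $L$. Hence consecutive
geodesics overlap in length at most $L+6D$. In a tree this implies
$d(a_1,a_{k+1})>4D$. But $e=1$ implies that $a_1$ and $a_{k+1}$ are both within
$2D$ of $o$, a contradiction.

\medskip\noindent\emph{Step 3: The induction step.}
If $|x_i|\le2L+19D$, we substitute each of these finitely many values. On
$X_i(L_i)$ we have $f_iu_{i+1}^{p_i}f_i^{-1}=u_i^qc$ for some $(q,c)\in Y_i$.
Under this condition, and with $x_{i+1}=p_iy+j$ for some $0\le j<p_i$,
\[
u_i^{x_i}\,f_i\,u_{i+1}^{x_{i+1}}
=u_i^{x_i}(u_i^qc)^yf_iu_{i+1}^j
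=u_i^{x_i+qy}\cdot c^yf_iu_{i+1}^j .
\]
The expression $c^yf_iu_{i+1}^j$ is elliptic. So $e=1$ is equivalent to a
finite disjunction of existentially quantified conjunctions. Each consists of
linear constraints, at most one elliptic equation, and an equation with fewer
than $k$ hyperbolic powers.
\end{proof}

\subsection{Characterizing knapsack-semilinear graphs of groups}

\begin{theorem}\label{thm-gog}
Let $G$ be the fundamental group of a finite graph of finitely generated groups
with virtually polycyclic edge groups. The following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is knapsack-semilinear.
\item All vertex groups are knapsack-semilinear and $G$ is strongly balanced.
\item All vertex groups are knapsack-semilinear and $(*)$ holds.
\end{enumerate}
If the edge groups are virtually cyclic, then ``strongly balanced'' can be
replaced by ``balanced''.
\end{theorem}

\begin{proof}
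By Lemma~\ref{lem-balanced}, (a) implies (b), and each of the three conditions
makes the edge groups virtually abelian. So (c) implies (a) by
Proposition~\ref{prop-tree}.

Assume (b). Let $u$ be hyperbolic, let $a$ be a vertex of $A_u$, and let $F_j$
be the pointwise stabilizer of $[a,u^ja]$. The groups $F_1\ge F_2\ge\cdots$ are
finitely generated and virtually abelian, so $F_j$ and $F_{j+1}$ have the same
rank for some $j\ge1$. Since $F_{j+1}=F_j\cap uF_ju^{-1}$, the element $u$
commensurates a free abelian subgroup of finite index in $F_j$. This gives
$(*)$. For virtually cyclic edge groups, this subgroup has rank at most one.
\end{proof}

Condition $(*)$ holds whenever all sufficiently long segments of $T$ have
finite stabilizers. So Theorem~\ref{thm-gog} contains the closure under
amalgams and HNN-extensions over finite subgroups from \cite{FLZ}, and extends
it to all acylindrical splittings over virtually polycyclic subgroups. Here is
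an application that uses all three parts.

\begin{corollary}
The fundamental group of a closed orientable $3$-manifold is
knapsack-semilinear if and only if no prime summand has Nil or Sol geometry.
\end{corollary}

\begin{proof}
We use geometrization and the standard facts collected in \cite{AFW}. The
groups of closed Nil and Sol manifolds are virtually polycyclic and not
virtually abelian, so Lemma~\ref{lem-balanced} gives necessity.

For sufficiency we may assume that the manifold is prime, since free products
preserve knapsack semilinearity. Finite extensions preserve it as well
\cite{FLZ}. Hyperbolic manifolds are covered by \cite{Loh}. The group of an
$\widetilde{\mathrm{SL}}_2$-manifold is commensurable with the group of the
unit tangent bundle of a closed hyperbolic surface. The latter embeds in the
mapping class group of a surface with one boundary curve
\cite[Section~4.2.5]{FM}, so Theorem~\ref{thm-mcg} applies. For the remaining
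geometries, the group is virtually abelian or virtually the product of a
surface group with $\Z$.

If the manifold is not geometric, its JSJ splitting has edge groups $\Z^2$ and
is acylindrical \cite[Lemma~2.4]{WZ}. The Seifert vertex groups are virtually
products of a free group with $\Z$, and the hyperbolic vertex groups virtually
embed in graph groups \cite{Wis2}. So Theorem~\ref{thm-gog} applies.
\end{proof}

\begin{remark}\label{rem-free}
The equivalence of (a) and (b) fails for free edge groups. Bondarenko
\cite{Bon} studies a torsion-free cocompact lattice in a product of two trees,
in which a knapsack equation has the non-semilinear solution set
$\{0\}\cup\{(9^j,9^j,9^j,9^j)\mid j\ge0\}$. The action on one of the trees
splits this lattice as a finite graph of finitely generated free groups. The
lattice is strongly balanced. In rank one this follows by comparing translation
lengths. In rank two, a commensurating element preserves the flat of the
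subgroup together with its tiling by squares.
\end{remark}

\section{Future work}

The bound $(cn/m)^m$ is optimal, but we have not shown that the power of
$\kappa$ in \eqref{eq-bound} is optimal for general vertex groups. The proof of
Proposition~\ref{prop-tree} uses an unbounded search, so Part~3 gives no bound
on magnitudes. In Part~2 the surface is fixed, and the complexity of knapsack
for braids with the number of strands as part of the input is not addressed.
Finally, the lattice in Remark~\ref{rem-free} is automatic. Hence the question
in \cite{Loh} whether knapsack is decidable for automatic groups cannot be
settled by proving semilinearity.

\end{document}
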